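\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
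\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\SGU}{SGU}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Lie}{Lie}

\title[Rationality problem in type $E$]{The rationality problem for isotropic groups of type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every group of Tits index $E_{8,2}^{66}$, over an arbitrary field, is a rational variety. These groups were known to be $R$-trivial by a theorem of Parimala--Tignol--Weiss (2012). In characteristic different from $2$, we also prove that all isotropic groups of type $E_6$ are rational, and that so are the groups of index $E_{7,1}^{48}$ and $E_{7,2}^{31}$. The main ingredient is a rational parametrization, with rational fibers, of the similarity factors of a Pfister multiple of an Albert form.
\end{abstract}

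\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field, and $G$ an absolutely almost simple group over $k$. We call $G$ \emph{rational} if its function field is purely transcendental over $k$, and \emph{stably rational} if $G\times\P^m$ is rational for some $m$. We call it \emph{$R$-trivial} if $G(F)$ is a single $R$-equivalence class for every extension $F/k$. One has
\begin{center}
rational $\Rightarrow$ stably rational $\Rightarrow$ $R$-trivial.
\end{center}
For $G$ isotropic and simply connected, $R$-triviality means that the Kneser--Tits problem has a positive answer for $G$ over all extensions of $k$ (see \cite{Gille}).

Chernousov and Platonov (\cite{CP}) studied the rationality of isotropic groups according to their Tits index. In types $E_7$ and $E_8$, they proved it when the relative rank is at least $3$. In this paper, we consider groups of smaller rank. Our main result concerns the groups attached to the Moufang quadrangles of type $E_8$.

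\begin{thm}\label{mth1}
Let $k$ be an arbitrary field, and $G$ a group over $k$ of Tits index $E_{8,2}^{66}$. Then $G$ is rational over $k$.
\end{thm}

The closest earlier result is the theorem of Parimala, Tignol and Weiss (\cite{PTW}) that these groups are $R$-trivial. The recent account \cite{Cesnavicius} lists them as retract rational, a property weaker than stable rationality. We do not know of any previous proof that they are stably rational. Our argument does not use their $R$-triviality, and hence reproves it.

Theorem \ref{mth1} is deduced from the case $n=1$ of the following.

\begin{thm}\label{mth2}
Let $k$ be an arbitrary field, $\pi$ a quadratic $n$-fold Pfister form over $k$ with $n\geq1$, and $\varphi$ a diagonal bilinear form of dimension $6$. Assume that $q:=\varphi\otimes\pi$ lies in $I_q^{n+2}k$. Then $\PGO^+(q)\times\P^{11\cdot2^n-1}$ is rational over $k$.
\end{thm}

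The assumption holds, for example, if $\varphi$ has trivial discriminant. We next turn to types $E_6$ and $E_7$. In type $E_6$, we obtain a complete answer.

\begin{thm}\label{mth3}
Let $k$ be a field of characteristic different from $2$. Then every isotropic group of type $E_6$ over $k$, simply connected or adjoint, is rational over $k$.
\end{thm}

The principal case is the index ${}^2E_{6,1}^{35}$. For the other index of rank one, ${}^2E_{6,1}^{29}$, stable rationality is due to Garibaldi (\cite{Garibaldi}).

\begin{thm}\label{mth4}
Let $k$ be a field of characteristic different from $2$, and $G$ a group of type $E_7$ over $k$. Then $G$ is rational over $k$ in each of the following cases:
\begin{enumerate}
\item[(i)] the vertex $6$ is circled in the Tits index of $G$;
\item[(ii)] $G$ is adjoint with trivial Tits algebras, and the vertex $1$ is circled.
\end{enumerate}
\end{thm}

Case (i) includes the indices $E_{7,1}^{48}$ and $E_{7,2}^{31}$. The latter was studied by Th\u{a}\'ng (\cite{Thang}) from the viewpoint of stable rationality. In case (ii), $R$-triviality was proved in \cite{PTW}. Combining our theorems with the tables in \cite{Tits66}, and with \cite{CP} for type $E_8$ in rank at least $3$, we obtain the following.

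\begin{cor}\label{mcor}
Let $k$ be a field of characteristic different from $2$. An isotropic group of type $E_6$, $E_7$ or $E_8$ over $k$ is rational, unless possibly its index is one of
\[
E_{7,1}^{66},\quad E_{7,1}^{78},\quad E_{8,2}^{78},\quad E_{8,1}^{91},\quad E_{8,1}^{133}.
\]
\end{cor}

\begin{rem}
Apart from Theorem \ref{mth4} (ii), we prove nothing about these five indices. The groups of index $E_{7,1}^{78}$ and $E_{8,2}^{78}$ are $R$-trivial by \cite{ACP} and \cite{Thakur}.
\end{rem}

Let us describe the method. By the Bruhat decomposition, $G$ is birational to the product of a Levi subgroup and a large projective space. In our cases, the Levi subgroup is controlled by a classical group of similitudes. Following Merkurjev (\cite{Merkurjev96}), we study such a group through its multipliers.

The main point is the parametrization of the multipliers in Theorem \ref{mth2}. Over a rational function field, we split a generic $(n+1)$-fold Pfister form $\rho$ off $q$. By the Arason--Pfister Hauptsatz, a value of $\rho$ is a multiplier of $q$ as soon as it is a ratio of two values of the complement. This condition defines a single isotropic quadric. The variables supplied by the Bruhat decomposition then turn stable rationality into rationality. For ${}^2E_{6,1}^{35}$, a division algebra of degree $3$ may intervene, and we separate its contribution from that of the quadratic form by using that $2$ and $3$ are coprime.

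\begin{oftp}
Section \ref{sect:basic} collects the known facts that we need. In Section \ref{sect:model}, we introduce models of multiplier groups and treat some forms of dimension $8$ and $10$. Theorems \ref{mth1} and \ref{mth2} are proved in Section \ref{sect:pf12}. Section \ref{sect:unit} deals with unitary groups of degree $6$. Theorems \ref{mth3} and \ref{mth4} are proved in Sections \ref{sect:pf3} and \ref{sect:pf4}, respectively.
\end{oftp}

\begin{nota}
The letter $F$ always denotes a field extension of $k$.
\begin{itemize}
\item We write $X\approx Y$ if the $k$-varieties $X$ and $Y$ are birational over $k$.
\item Quadratic forms are non-degenerate and of even dimension. We write $\sim$ for Witt equivalence, and put $\pf{a}:=\langle1,-a\rangle$. We denote by $I_q^nF$ the subgroup of the quadratic Witt group generated by scalar multiples of $n$-fold Pfister forms.
\item For a quadratic form $q$, we denote by $D_F(q)$ the set of non-zero values of $q_F$, and put
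\[
\Sim_F(q):=\{\lambda\in F^\times\mid\lambda q_F\cong q_F\}.
\]
\item Classical groups are denoted as in \cite{KMRT}, and $\mu$ is the multiplier character. Simple roots are numbered as in Bourbaki.
\end{itemize}
\end{nota}

\section{Basic facts on quadratic forms and group varieties}\label{sect:basic}

A scalar $\lambda$ lies in $\Sim_F(q)$ exactly when $\pf{\lambda}\otimes q_F$ is hyperbolic. The following holds in every characteristic.

\begin{prop}[{\cite[\S9, Theorem 23.7]{EKM}}]\label{prop:haupt}\leavevmode
\begin{enumerate}
\item[(i)] If $\pi$ is a Pfister form, then $D_F(\pi)=\Sim_F(\pi)$.
\item[(ii)] A form in $I_q^mF$ whose anisotropic part has dimension less than $2^m$ is hyperbolic.
\end{enumerate}
\end{prop}

\begin{prop}[{\cite[Satz 14 and Zusatz]{Pfister}}]\label{prop:pfis}
Assume $\operatorname{char}k\neq2$. Let $q$ be a form with trivial discriminant and trivial Clifford invariant.
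\begin{enumerate}
\item[(i)] If $\dim q=10$, then $q$ is Witt equivalent to a scalar multiple of a $3$-fold Pfister form. In particular, it is isotropic.
\item[(ii)] If $\dim q=12$, then $q\cong\varphi\otimes\pf{d}$, where $d\in k^\times$ and $\varphi$ has dimension $6$ and trivial discriminant.
\end{enumerate}
\end{prop}

We use freely that an integral quadric with a smooth rational point is rational. Unitary groups are rational in characteristic different from $2$, by the Cayley transform. For orthogonal groups, we recall the classical argument with Wall forms, which also covers characteristic $2$.

\begin{lem}\label{lem:sort}
For any quadratic form $q$ over $k$, the group $\SO(q)$ is rational.
\end{lem}

\begin{proof}
Let $b$ be the polar form of $q$. The endomorphisms $T$ satisfying $b(Tx,x)=q(x)$ for all $x$ form an affine space. For any endomorphism $g$, we have
\[
q(gu)-q(u)=q(u-gu)-b(u,u-gu).
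\]
Hence $g\mapsto(1-g)^{-1}$ identifies the isometries for which $1-g$ is invertible with the invertible elements of this affine space. The resulting open subset of the orthogonal group is irreducible, and contains a general element of a maximal torus. It is therefore a dense open subset of $\SO(q)$.
\end{proof}

Let $P$ be a parabolic $k$-subgroup of a semisimple group $G$, with Levi subgroup $M$ and unipotent radical $V$. We say that $P$ has \emph{type} $\Theta$ if $\Theta$ is the set of simple roots which are not roots of $M$. We denote by $M^{\der}$ and $M^{\ad}$ the derived group and the adjoint group of $M$.

\begin{lem}[{cf.\ \cite{CP}}]\label{lem:levi}
We have $G\approx M\times\P^{\dim G-\dim M}$. If the center of $M$ is a quasi-trivial torus, then
\[
G\approx M^{\ad}\times\P^{\dim G-\dim M^{\ad}}.
\]
This assumption holds whenever $G$ is adjoint.
\end{lem}

\begin{proof}
The big cell of $G$ is the product of $M$, $V$ and the opposite unipotent radical, and the last two are affine spaces. A torsor under a quasi-trivial torus is generically trivial, which gives the second assertion. If $G$ is adjoint, then $\Theta$ is a Galois-stable basis of the character group of the center of $M$.
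\end{proof}

To identify $M^{\der}$, we use the following fact from \cite{Tits71}: if an absolutely irreducible representation is defined over a field, then its Tits algebra over that field is split. We apply it to the graded pieces of $\Lie V$.

\section{Multiplier groups and their models}\label{sect:model}

This section is a form of Merkurjev's method (\cite{Merkurjev96}) which keeps track of the number of auxiliary variables. Let $\Gamma$ be a rule which assigns a subset $\Gamma(F)$ of $F^\times$ to each $F$.

\begin{dfn}\label{dfn:model}
Let $X$ be an integral $k$-variety, and $f\in k(X)$ transcendental over $k$. For $\lambda\in F$ transcendental over $k$, denote by $X_\lambda$ the base change of the generic fiber of $f$ along $k(f)\to F;\,f\mapsto\lambda$. We call $(X,f)$ a \emph{model} of $\Gamma$ if
\begin{itemize}
\item[(M1)] $f\in\Gamma(k(X))$; and
\item[(M2)] $X_\lambda$ is integral and rational over $F$ for every $F$ and every $\lambda\in\Gamma(F)$ transcendental over $k$.
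\end{itemize}
A model is said to be \emph{rational} if $X$ is rational over $k$.
\end{dfn}

\begin{lem}\label{lem:comp}
Let $(X,f)$ be a model of $\Gamma$. If $\Gamma$ has a rational model of dimension $m$, then $X\times\P^{m-1}$ is rational.
\end{lem}

\begin{proof}
Let $(X',f')$ be the rational model, and consider the fiber product $Y$ of the generic fibers of $f$ and $f'$. By (M1) for $X$ and (M2) for $X'$, the scheme $Y$ is integral, and its function field is purely transcendental of degree $m-1$ over $k(X)$. By symmetry, this field is also purely transcendental over $k(X')$, and hence over $k$.
\end{proof}

\begin{lem}\label{lem:grmd}
Let $H$ be a smooth connected linear group, and $\chi\colon H\to\Gm$ a surjective character with smooth connected kernel $N$. Assume that $N\times\P^s$ is rational, and that $F\mapsto\chi(H(F))$ has a rational model of dimension $m$. Then $H\times\P^{s+m-1}$ is rational.
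\end{lem}

\begin{proof}
The fiber of $\chi$ over an element of $\chi(H(F))$ is isomorphic to $N_F$. Hence $(H\times\P^s,\chi)$ is a model, and Lemma \ref{lem:comp} applies.
\end{proof}

\begin{cor}\label{cor:pgo}
If $\Sim(q)$ has a rational model of dimension $m$, then $\PGO^+(q)\times\P^m$ is rational.
\end{cor}

\begin{proof}
Composing with a reflection if necessary, we see that every similarity factor is the multiplier of a proper similitude. The kernel of $\mu\colon\GO^+(q)\to\Gm$ is rational by Lemma \ref{lem:sort}. Now use Lemma \ref{lem:grmd} and $\GO^+(q)\approx\PGO^+(q)\times\P^1$.
\end{proof}

\begin{prop}\label{prop:twpf}
Let $\pi_1$ and $\pi_2$ be an $r$-fold and an $s$-fold Pfister form, where $1\leq r<s$. Assume $q\sim a\pi_1\perp b\pi_2$ with $a,b\in k^\times$. Then
\[
\Sim_F(q)=D_F(\pi_1)\cap D_F(\pi_2)
\]
for every $F$. Moreover, $\Sim(q)$ has a rational model of dimension $2^r+2^s-1$.
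\end{prop}

\begin{proof}
The inclusion $\supset$ follows from Proposition \ref{prop:haupt} (i). Conversely, if $\lambda\in\Sim_F(q)$, then
\[
a\pf{\lambda}\otimes\pi_1\sim-b\pf{\lambda}\otimes\pi_2\in I_q^{s+1}F.
\]
The left-hand side has dimension $2^{r+1}<2^{s+1}$. Hence both sides are hyperbolic, which gives the other inclusion.

Let $X$ be defined by $\pi_1(x)=\pi_2(y)$, and put $f:=\pi_1(x)$. Then $X$ is the cone over an isotropic quadric, so it is rational, and (M1) holds. For $\lambda\in\Sim_F(q)$, the fiber $X_\lambda$ is the product of the affine quadrics $\pi_1=\lambda$ and $\pi_2=\lambda$. Both have $F$-points, which proves (M2).
\end{proof}

\begin{lem}\label{lem:lowd}
Assume $\operatorname{char}k\neq2$.
\begin{enumerate}
\item[(i)] Let $q$ be a form of dimension $8$ and discriminant $d$ whose even Clifford algebra is split over its center. Then $q\sim a\pf{d}\perp b\pi$.
\item[(ii)] Let $q$ be a form of dimension $10$ and trivial discriminant whose Clifford invariant is the class of a quaternion algebra $Q$, with norm form $n_Q$. Then $q\sim an_Q\perp b\pi$.
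\end{enumerate}
In both cases, $a,b\in k^\times$ and $\pi$ is a $3$-fold Pfister form.
\end{lem}

\begin{proof}
(i): The Clifford algebra of $q$ is split by $k(\sqrt d)$, so it is Brauer equivalent to $(a,d)$ for some $a\in k^\times$. Thus $q$ and $a\pf{d}$ have the same discriminant and Clifford invariant. Apply Proposition \ref{prop:pfis} (i) to $q\perp-a\pf{d}$.

(ii): For any $a$, the $14$-dimensional form $q\perp-an_Q$ has trivial discriminant and Clifford invariant. By Proposition \ref{prop:pfis} (i), it is enough to choose $a$ so that its Witt index is at least $2$.

If $q$ is isotropic, take for $a$ a non-zero value of the complement of a hyperbolic plane. If $q$ is anisotropic, then $Q$ is a division algebra by Proposition \ref{prop:pfis} (i). Pick a quadratic subfield $k(\sqrt d)$ of $Q$. By the same proposition, $q$ is isotropic over $k(\sqrt d)$, and hence contains a subform $a\pf{d}$. Since $n_Q$ contains $\pf{d}$, this $a$ has the required property.
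\end{proof}

\section{Proof of Theorems \ref{mth1} and \ref{mth2}}\label{sect:pf12}

In this section, the characteristic of $k$ is arbitrary.

\begin{thm}\label{thm:main}
Let $q=\varphi\otimes\pi\in I_q^{n+2}k$ be as in Theorem \ref{mth2}. Then $\Sim(q)$ has a rational model of dimension $11\cdot2^n-1$.
\end{thm}

\begin{proof}
After scaling, we may write $\varphi=\langle1,a_1,\ldots,a_5\rangle$.

\textbf{Step 1.~Construction of the model.}
Let $y=(y_1,\ldots,y_5)$, where each $y_i$ is a vector of $2^n$ variables. Put
\[
K:=k(y),\quad c_i:=a_i\pi(y_i),\quad b(y):=c_1+\cdots+c_5.
\]
By Proposition \ref{prop:haupt} (i), we have $q_K\cong\langle1,c_1,\ldots,c_5\rangle\otimes\pi$. The partial sums of the $c_i$ are non-zero. Hence repeated use of $\langle u,v\rangle\cong\langle u+v,uv(u+v)\rangle$ gives a decomposition
\begin{equation}\label{eq:dec}
q_K\cong\rho\perp q',\qquad\rho:=\langle1,b(y)\rangle\otimes\pi.
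\end{equation}
Here $\rho$ is an $(n+1)$-fold Pfister form, and $\dim q'=2^{n+2}$.

Fix $c\in D_K(q')$. Choose a dense open subset $\Omega$ of the $y$-space on which $b$ and $c$ are invertible and $q'$ is defined and non-degenerate. Set
\[
X:=\{(y,x,z)\in\Omega\times\A^{2^{n+1}}\times\A^{2^{n+2}}\mid q'(z)=c\rho(x)\neq0\},\qquad f:=\rho(x).
\]
The generic fiber of $X\to\Omega$ is open in the cone defined by $q'\perp-c\rho$. This form is isotropic over $K$, since both $q'$ and $c\rho$ represent $c$. Hence $X$ is rational, of dimension
\[
5\cdot2^n+2^{n+1}+2^{n+2}-1=11\cdot2^n-1.
\]

\textbf{Step 2.~Verification of (M1).}
Put $E:=k(X)$, which contains $K$. Since $f\in D_E(\rho)$, the form $\pf{f}\otimes\rho_E$ is hyperbolic. By \eqref{eq:dec},
\[
\pf{f}\otimes q'_E\sim\pf{f}\otimes q_E\in I_q^{n+3}E.
\]
The left-hand side has dimension $2^{n+3}$. It is isotropic, since $q'_E$ represents both $c$ and $cf$. Therefore, it is hyperbolic by Proposition \ref{prop:haupt} (ii). This shows $f\in\Sim_E(q)$.

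\textbf{Step 3.~Verification of (M2).}
Let $\lambda\in\Sim_F(q)$ be transcendental over $k$. Write $x=(x_0,x_1)$, with $x_0$ and $x_1$ of length $2^n$. Forgetting $z$ gives a smooth morphism from $X_\lambda$ onto the hypersurface $Y_\lambda$ of $(\Omega\times\A^{2^{n+1}})_F$ defined by
\begin{equation}\label{eq:ylam}
\pi(x_0)+\pi(x_1)\sum_{i=1}^5a_i\pi(y_i)=\lambda.
\end{equation}
The fibers of $X_\lambda\to Y_\lambda$ and of $Y_\lambda\to\Omega_F$ are smooth affine quadrics of positive dimension. Hence both varieties are integral, and $F':=F(Y_\lambda)$ contains $K$.

Regard \eqref{eq:ylam} as an equation in $(x_0,y)$ over $F(x_1)$. Since $\pi(x_1)$ is a similarity factor of $\pi$, its left-hand side is a quadratic form isometric to $q_{F(x_1)}$. This form represents $\lambda$, because $q$ represents $1$ and $\lambda\in\Sim_F(q)$. Thus $F'$ is purely transcendental over $F(x_1)$, and hence over $F$.

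Over $F'$, the Pfister form $\rho$ represents $\lambda$. So $\lambda$ is a similarity factor of both $\rho_{F'}$ and $q_{F'}$. Applying Witt cancellation to \eqref{eq:dec}, we obtain $\lambda\in\Sim_{F'}(q')$, and hence $c\lambda\in D_{F'}(q')$. The generic fiber of $X_\lambda\to Y_\lambda$ is the quadric $q'(z)=c\lambda$, which is therefore rational over $F'$. Consequently, $X_\lambda$ is rational over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth2}]
Combine Theorem \ref{thm:main} with Corollary \ref{cor:pgo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
Let $M$ be a Levi subgroup of a minimal parabolic $k$-subgroup of $G$. By \cite[(12.31), (42.6)]{TW} (see also \cite{PTW}), we have $M^{\ad}\cong\PGO^+(q)$ with
\[
q=\langle s_1,\ldots,s_6\rangle\otimes\pi,\qquad-s_1\cdots s_6\in D_k(\pi),
\]
where $\pi$ is the norm form of a separable quadratic extension. Multiplying $s_6$ by a value of $\pi$ does not change $q$. So we may assume that $\langle s_1,\ldots,s_6\rangle$ has trivial discriminant, which shows $q\in I_q^3k$.

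By Theorem \ref{mth2}, the variety $\PGO^+(q)\times\P^{21}$ is rational. Since $G$ is adjoint, Lemma \ref{lem:levi} gives
\[
G\approx\PGO^+(q)\times\P^{248-66}=\PGO^+(q)\times\P^{182}.
\]
Hence $G$ is rational.
\end{proof}

\section{Multipliers of particular unitary groups of degree six}\label{sect:unit}

From now on, we assume $\operatorname{char}k\neq2$. Let $L=k[t]/(t^2-d)$ with $d\in k^\times$, and let $(B,\tau)$ be a central simple algebra of degree $6$ with unitary involution and center $L$, in the sense of \cite{KMRT}. Throughout this section, we assume that \emph{the discriminant algebra of $(B,\tau)$ is split}. Put
\[
\Sim_F(B,\tau):=\mu(\GU(B,\tau)(F)),\quad
\SGU(B,\tau):=\{g\in\GU(B,\tau)\mid\Nrd(g)=\mu(g)^3\}.
\]
Our aim is the following.

\begin{thm}\label{thm:unit}
The varieties $\PGU(B,\tau)\times\P^{22}$ and $\SGU(B,\tau)\times\P^{29}$ are rational.
\end{thm}

Over $L$, the discriminant algebra is Brauer equivalent to $B^{\otimes3}$ (\cite[\S10]{KMRT}). Hence the index of $B$ divides $3$. By diagonalizing a hermitian form, we find an idempotent $e=\tau(e)$ such that
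\[
B_1:=eBe,\qquad B_2:=(1-e)B(1-e)
\]
have degree $3$. Let $\tau_i$ be the restriction of $\tau$ to $B_i$.

\begin{lem}\label{lem:qfrm}
There is a $6$-dimensional form $\varphi$ such that $q:=\varphi\otimes\pf{d}$ lies in $I_q^3k$ and $\Sim_F(B,\tau)=\Sim_F(q)$ for every $F$.
\end{lem}

\begin{proof}
If $d$ is a square in $F$, then both groups equal $F^\times$, whatever $\varphi$ is. So we may assume that $L$ and $L\otimes_kF$ are fields.

By \cite[\S19.B]{KMRT}, a $3$-fold Pfister form $\pi_i=(\langle1\rangle\perp\varphi_i)\otimes\pf{d}$ over $k$ is attached to $(B_i,\tau_i)$. Its formation commutes with field extensions. If the algebra is split and the involution is adjoint to a hermitian form $\langle u_1,u_2,u_3\rangle$, then this Pfister form is
\begin{equation}\label{eq:fthr}
\langle1,u_2u_3,u_1u_3,u_1u_2\rangle\otimes\pf{d}.
\end{equation}
Put $\varphi:=\varphi_1\perp-\varphi_2$. Then $q\sim\pi_1\perp-\pi_2\in I_q^3k$.

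\textbf{Case 1.~$B_F$ is split.}
The involution $\tau_F$ is adjoint to a hermitian form
\[
h=\langle u_1,u_2,u_3\rangle\perp\langle v_1,v_2,v_3\rangle,
\]
whose two summands correspond to $\tau_1$ and $\tau_2$. Put $u:=u_1u_2u_3$ and $v:=v_1v_2v_3$. The discriminant algebra has class $(d,-uv)$ by \cite[(10.35)]{KMRT}. Hence $v\pf{d}\cong-u\pf{d}$. By \eqref{eq:fthr}, the quadratic form $x\mapsto h(x,x)$ is therefore isometric to
\[
(u\varphi_1\perp v\varphi_2)\otimes\pf{d}\cong uq_F.
\]
Two hermitian forms over a quadratic extension are isometric if and only if their quadratic forms are so, by Jacobson's theorem. This proves the assertion in this case.

\textbf{Case 2.~General case.}
The algebra $(B_1)_F$ contains a cubic \'etale $F$-subalgebra of symmetric elements. Hence $B_{F'}$ is split for some extension $F'/F$ of odd degree. Let $\lambda\in F^\times$. Then $\lambda\in\Sim_F(B,\tau)$ means that the hermitian forms $\langle1\rangle$ and $\langle\lambda\rangle$ over $(B,\tau)_F$ are isometric. This can be tested over $F'$ by \cite{BL}. The condition $\lambda\in\Sim_F(q)$ can be tested over $F'$ by Springer's theorem. So we are reduced to Case 1.
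\end{proof}

\begin{lem}\label{lem:sgu}
We have $\mu(\SGU(B,\tau)(F))=\Sim_F(B,\tau)$ for every $F$.
\end{lem}

\begin{proof}
Take $g\in\GU(B,\tau)(F)$. Put $\lambda:=\mu(g)$ and $\nu:=\Nrd(g)\lambda^{-3}$, so that $\nu\tau(\nu)=1$. The elements
\[
u_2:=\lambda^{-1}g^2,\qquad u_3:=\nu e+(1-e)
\]
are unitary, with reduced norms $\nu^2$ and $\nu^3$. Hence $gu_2u_3^{-1}$ has multiplier $\lambda$ and reduced norm $\lambda^3$.
\end{proof}

\begin{lem}\label{lem:su}
The variety $\SU(B,\tau)\times\P^9$ is rational.
\end{lem}

\begin{proof}
For any central simple algebra with unitary involution $(C,\sigma)$, the reduced norms of unitary elements are the elements $z/\sigma(z)$ with $z\in\Nrd(C^\times)$ (\cite[Proposition 6.1]{Merkurjev95}). Since $B$ and $B_1$ are Brauer equivalent, both projections from
\[
\{(u,u_1)\in\U(B,\tau)\times\U(B_1,\tau_1)\mid\Nrd(u)=\Nrd(u_1)\}
\]
are surjective on $F$-points for every $F$. They are therefore generically trivial torsors, and we obtain
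\[
\SU(B,\tau)\times\U(B_1,\tau_1)\approx\U(B,\tau)\times\SU(B_1,\tau_1).
\]
The unitary groups are rational, and $\dim\U(B_1,\tau_1)=9$. The group $\SU(B_1,\tau_1)$ has absolute rank $2$. It is rational, since its variety of maximal tori and all tori of dimension $2$ are rational (see \cite{Voskresenskii}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
By Lemma \ref{lem:qfrm} and Theorem \ref{thm:main}, $\Sim(B,\tau)$ has a rational model of dimension $21$. Lemma \ref{lem:grmd} with $s=0$ shows that $\GU(B,\tau)\times\P^{20}$ is rational. The kernel of $\GU(B,\tau)\to\PGU(B,\tau)$ is a quasi-trivial torus of dimension $2$, which gives the first assertion. The second follows from Lemma \ref{lem:grmd} with $s=9$, in view of Lemmas \ref{lem:sgu} and \ref{lem:su}.
\end{proof}

\section{Proof of Theorem \ref{mth3}}\label{sect:pf3}

Let $G$ be an isotropic group of type $E_6$, and $L$ the quadratic \'etale algebra determined by the Galois action on its Dynkin diagram. By the tables in \cite{Tits66}, $G$ has a parabolic $k$-subgroup of type $\{2\}$ or $\{1,6\}$. Let $M$ be a Levi subgroup of it, and $V$ its unipotent radical. We denote by $\widetilde M$ the corresponding Levi subgroup of the simply connected cover of $G$.

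\textbf{Case 1.~Type $\{2\}$.}
The group $\widetilde M^{\der}$ is simply connected of type $A_5$. Hence it is $\SU(B,\tau)$ for some $(B,\tau)$ of degree $6$ with center $L$. The first graded piece of $\Lie V$ is the representation of dimension $20$, whose Tits algebra is the discriminant algebra (\cite[\S27]{KMRT}). So this algebra is split, and Theorem \ref{thm:unit} applies.

If $G$ is adjoint, then $G\approx\PGU(B,\tau)\times\P^{43}$ by Lemma \ref{lem:levi}, and hence $G$ is rational.

Assume that $G$ is simply connected. The highest coroot embeds $\Gm$ in the center of $M$. Its pairing with the fundamental weight $\varpi_2$ is $2$, and $M^{\der}$ is the kernel of $\varpi_2\colon M\to\Gm$. Therefore,
\[
M\cong(\SU(B,\tau)\times\Gm)/\boldsymbol\mu_2\cong\SGU(B,\tau),
\]
where $\boldsymbol\mu_2$ is embedded diagonally and the last map is multiplication. By Lemma \ref{lem:levi}, we have $G\approx\SGU(B,\tau)\times\P^{42}$, which is rational.

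\textbf{Case 2.~Type $\{1,6\}$.}
Here $\widetilde M^{\der}$ is of type $D_4$. The second graded piece of $\Lie V$ is its vector representation. Over $L$, the first piece is the sum of the two half-spin representations. Hence $\widetilde M^{\der}\cong\Spin(q)$ with $q$ as in Lemma \ref{lem:lowd} (i). By Proposition \ref{prop:twpf} and Corollary \ref{cor:pgo}, the variety $\PGO^+(q)\times\P^9$ is rational.

We claim that the center of $M$ is a quasi-trivial torus. It is enough to treat the simply connected case. Let $\Lambda$ and $\Lambda_r$ be the weight lattice and the root lattice of $G$, and $\Lambda_M$ the root lattice of $M$. The character group $\Lambda/\Lambda_M$ of the center contains the permutation lattice $\Lambda_r/\Lambda_M$ with index $3$. So its torsion subgroup is killed by $3$. This subgroup also embeds in the fundamental group $(\Z/2)^2$ of the root system $D_4$, and hence is trivial.

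The Galois group acts on $\Lambda/\Lambda_M$ through a group of order at most $2$. Its first cohomology vanishes, because there is a permutation sublattice of odd index. Thus the sign lattice is not a direct summand, and $\Lambda/\Lambda_M$ is a permutation lattice. This proves the claim.

Now Lemma \ref{lem:levi} gives $G\approx\PGO^+(q)\times\P^{50}$, which is rational. This completes the proof of Theorem \ref{mth3}. \qed

\section{Proof of Theorem \ref{mth4}}\label{sect:pf4}

We use $M$, $\widetilde M$ and $V$ as in Section \ref{sect:pf3}.

(i): Take a parabolic $k$-subgroup of type $\{6\}$. Then $\widetilde M^{\der}$ is of inner type $D_5\times A_1$. The second graded piece of $\Lie V$ is the vector representation of $D_5$. The first is the tensor product of a half-spin representation and the standard representation of $A_1$. Hence
\[
\widetilde M^{\der}\cong\Spin(q)\times\SL_1(Q),
\]
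with $q$ and $Q$ as in Lemma \ref{lem:lowd} (ii). By Proposition \ref{prop:twpf} and Corollary \ref{cor:pgo}, the variety $\PGO^+(q)\times\P^{11}$ is rational, and
\begin{equation}\label{eq:nrd}
\Sim_F(q)\subset\Nrd(Q_F^\times)\quad\text{for every }F.
\end{equation}
So it suffices to prove $G\approx\PGO^+(q)\times\P^{88}$.

\textbf{Case 1.~$G$ is adjoint.}
We have $M^{\ad}\cong\PGO^+(q)\times\PGL_1(Q)$, and the second factor is rational. Hence the assertion follows from Lemma \ref{lem:levi}.

\textbf{Case 2.~$G$ is simply connected.}
In the basis of simple coroots, the fundamental coweight $\varpi_6^\vee$ has coordinates $(2,3,4,6,5,4,2)$. Hence it embeds $\Gm$ as a central subgroup $S$ of $M$. Since $M^{\der}$ is the kernel of $\varpi_6$, we have $S\cap M^{\der}\cong\boldsymbol\mu_4$.

The element $\varpi_6^\vee(t)$ acts on the vector representation by $t^2$. So a generator of $\boldsymbol\mu_4$ acts on it by $-1$, and $\boldsymbol\mu_4$ projects isomorphically onto the center of $\Spin(q)$. Consequently,
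\begin{equation}\label{eq:tors}
M/S\cong(\Spin(q)\times\SL_1(Q))/\boldsymbol\mu_4\longrightarrow\PGO^+(q)
\end{equation}
is a torsor under $\SL_1(Q)$. It is induced from $\Spin(q)\to\PGO^+(q)$ by a homomorphism $\boldsymbol\mu_4\to\boldsymbol\mu_2\subset\SL_1(Q)$. Hence it is either trivial, or induced from the $\boldsymbol\mu_2$-torsor $\SO(q)\to\PGO^+(q)$.

Every $F$-point of $\PGO^+(q)$ lifts to some $g\in\GO^+(q)(F)$, and the fiber of $\SO(q)\to\PGO^+(q)$ over it has class $\mu(g)\in F^\times/F^{\times2}$. By \eqref{eq:nrd}, this class dies in
\[
H^1(F,\SL_1(Q))=F^\times/\Nrd(Q_F^\times).
\]
Therefore, \eqref{eq:tors} is generically trivial. Since $\SL_1(Q)$ is rational, Lemma \ref{lem:levi} gives
\[
G\approx(M/S)\times\P^{85}\approx\PGO^+(q)\times\P^{88}.
\]

(ii): Take a parabolic $k$-subgroup of type $\{1\}$. Then $\widetilde M^{\der}$ is of inner type $D_6$, and the first graded piece of $\Lie V$ is one of its half-spin representations. Since the Tits algebras of $G$ are trivial, the $56$-dimensional representation of the simply connected cover is defined over $k$. One of its graded pieces is the vector representation of $D_6$.

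Hence $M^{\ad}\cong\PGO^+(q)$, where $q$ has dimension $12$, trivial discriminant and trivial Clifford invariant. By Proposition \ref{prop:pfis} (ii) and Theorem \ref{mth2}, the variety $\PGO^+(q)\times\P^{21}$ is rational. Since $G\approx\PGO^+(q)\times\P^{67}$ by Lemma \ref{lem:levi}, the proof is complete. \qed

\end{document}
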